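\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{Prop}[defn]{Proposition}

\theoremstyle{remark}
\newtheorem{Rem}[defn]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Aug}{\mathit{Aug}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{\rightsquigarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\title{A short proof of the invariance of\\ the augmentation category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Bourgeois and Chantraine that the augmentation category of a Legendrian submanifold of a jet space is invariant up to pseudo-equivalence. The two categories to be compared are retracts of a third one, and a retraction transports quasi-isomorphisms of Yoneda modules by a closed formula. The argument uses no natural transformations, adjunctions, homological perturbation or units, and it inverts no quasi-isomorphism. We deduce the invariance of bilinearised Legendrian contact homology and of the set of equivalence classes of augmentations. We also show by an example that pseudo-equivalence is not a symmetric relation in general.
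\end{abstract}

\section{Introduction}

The Reeb chords of a generic compact Legendrian submanifold $\Lambda$ of a jet space $\mathcal{J}^1(M)$ freely generate a non-commutative differential graded algebra (DGA), the \textit{Chekanov algebra} $\A(\Lambda)$ of \cite{Ch}, \cite{EES1} and \cite{EES3}. A Legendrian isotopy alters this algebra only by a stable isomorphism. Since $\A(\Lambda)$ is hard to handle directly, one extracts finite dimensional complexes from it by means of \textit{augmentations}, which are DGA maps to the ground field $\K$.

Chekanov did this with one augmentation. Bourgeois and Chantraine \cite{BC} did it with two, and obtained the \textit{bilinearised} homology $LCH^{\eps_0,\eps_1}(\Lambda)$ and its dual cohomology $LCH_{\eps_1,\eps_0}(\Lambda)$. The four theorems of this introduction are theirs. All our references to \cite{BC} follow its arXiv version.

\begin{Thm}\label{thm:homology}
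Up to isomorphism, Legendrian isotopic submanifolds have the same set of bilinearised homologies and the same set of bilinearised cohomologies.
\end{Thm}

The bilinearised cochain complexes are the morphism spaces of an $\A_\infty$-category $\Aug(\Lambda)$, the \textit{augmentation category}, which extends the $\A_\infty$-algebra of \cite{CEKSW}. In general it has no units, even in cohomology, so objects have to be compared through their Yoneda modules. An object is \textit{pseudo-isomorphic} to another if there is a quasi-isomorphism from the right Yoneda module of the first to that of the second. A cohomologically full and faithful functor is a \textit{pseudo-equivalence} if every object of its target is pseudo-isomorphic to an object of its image. Our aim is a direct proof of the main theorem of \cite{BC}, in the following two-sided form.

\begin{Thm}\label{thm:main}
For Legendrian isotopic $\Lambda$ and $\Lambda'$ there are pseudo-equivalences
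$$F:\Aug(\Lambda)\to\Aug(\Lambda')\qquad\text{and}\qquad G:\Aug(\Lambda')\to\Aug(\Lambda).$$
Moreover, each object $\eps$ of $\Aug(\Lambda)$ is pseudo-isomorphic to $GF(\eps)$, and each object $\eps'$ of $\Aug(\Lambda')$ is pseudo-isomorphic to $FG(\eps')$.
\end{Thm}

The proof in \cite{BC} treats isomorphisms and stabilisations separately. Both cases are easy, and the difficulty lies in combining them, for which pseudo-equivalences must be inverted and composed. To this end \cite[Section 2.3]{BC} develops a theory of cohomological adjunctions. It rests on pre-natural transformations, on an adaptation of \cite[Theorem 2.9]{Se} to non-unital categories and on the homological perturbation lemma, and it requires a ground field. The later account \cite{CDGG} refers back to this proof.

Another way to compare objects is to supply the missing units. This is done by the category $\Aug_+$, constructed in \cite{NRSSZ} for links in $\mathbb{R}^3$ and in \cite{Liu} in higher dimensions and characteristic $2$. For links, isomorphic objects of $\Aug_+$ are pseudo-isomorphic in $\Aug$ \cite[Section 5.3.1]{NRSSZ}. This route needs more geometry, namely the Chekanov algebras of parallel copies of $\Lambda$.

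We use neither theory. A common stabilisation $\B$ of the two Chekanov algebras gives functors
$$\Aug(\Lambda)\ \underset{R}{\overset{S}{\rightleftarrows}}\ \Aug(\B)\ \underset{S'}{\overset{R'}{\rightleftarrows}}\ \Aug(\Lambda'),\qquad R\circ S=\Id,\quad R'\circ S'=\Id.$$
Put $F=R'\circ S$ and $G=R\circ S'$. The objects $S'(\eps')$ and $SG(\eps')$ differ only on stabilising generators, so their Yoneda modules are \textit{equal}. The retraction $R'$ turns this equality into a quasi-isomorphism between the Yoneda modules of $\eps'$ and $FG(\eps')$, and this proves the theorem.

The functors $R$ and $S$, and the observation that the values of an augmentation on stabilising generators play no role, come from the proof of \cite[Theorem 2.14]{BC}. The underlying splitting of complexes goes back to \cite{Ch}. Our contribution is the last step, Proposition \ref{prop:retract}, which replaces the theory of cohomological adjunctions. It is assembled from the standard morphism that a functor induces on Yoneda modules \cite[Section (1l)]{Se}. The same proposition handles the equivalence of augmentations, recalled in Definition \ref{def:equiv}.

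\begin{Thm}\label{thm:classes}
The functors of Theorem \ref{thm:main} induce mutually inverse bijections on equivalence classes of augmentations.
\end{Thm}

For completeness we also derive the following criterion for telling such classes apart.

\begin{Thm}\label{thm:criterion}
The isomorphism type of $LCH^{\eps_0,\eps_1}(\Lambda)$ depends only on the equivalence classes of $\eps_0$ and $\eps_1$.
\end{Thm}

Section \ref{sec:algebra} contains all the algebra, including the construction of the category and of the functors with their signs, so that no result of \cite{BC} is assumed. In Section \ref{sec:geometry} we state the one external input, the stable invariance of the Chekanov algebra, and deduce the four theorems. Section \ref{sec:examples} contains two examples, the second of which shows that a general pseudo-equivalence cannot be inverted. The duality exact sequence of \cite{BC} is independent of these questions and is not discussed here.

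\tableofcontents

\section{Algebraic setup}\label{sec:algebra}

We fix a field $\K$. Gradings take values in $\mathbb{Z}$, or in $\mathbb{Z}/N$ with $N$ even unless $\K$ has characteristic $2$.

\subsection{Notation for $\A_\infty$-categories}

\paragraph{Words.}
We use the conventions of \cite{Se}, written in the usual language of the bar construction. Consider a set of objects and, for each pair of them, a graded space $C_{\eps_1,\eps_0}$ of morphisms from $\eps_0$ to $\eps_1$. We always work with the reduced degree $\gr(x)=|x|-1$. A \textit{word} from $\eps_0$ to $\eps_d$ is a tensor product of homogeneous letters
$$w=x_d\cdots x_1\in C_{\eps_d,\eps_{d-1}}\otimes\cdots\otimes C_{\eps_1,\eps_0},$$
and $\gr(w)=\sum_j\gr(x_j)$. The objects $\eps_0,\ldots,\eps_d$ are part of the word, and there is one empty word at each object. A sum indexed by $w=w_1w_0$ runs over all ways of cutting $w$ into two possibly empty pieces, and similarly for more pieces.

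A family of multilinear maps $X^d$, $d\geq1$, is regarded as a single map $X$ from words to letters, which vanishes on empty words.

\paragraph{Categories and functors.}
Let $\mu$ send words from $\eps_0$ to $\eps_d$ into $C_{\eps_d,\eps_0}$, raising $\gr$ by one, and set
$$\wh\mu(w)=\sum_{w=w_2w_1w_0}(-1)^{\gr(w_0)}\,w_2\,\mu(w_1)\,w_0 .$$
Then $\mu$ defines an \textit{$\A_\infty$-category} if $\mu\wh\mu=0$.

Let $F$ send the objects of one such category to objects of another, and words from $\eps_0$ to $\eps_d$ into $C_{F(\eps_d),F(\eps_0)}$, preserving $\gr$. For non-empty $w$ set
$$\wh F(w)=\sum_{r\geq1}\ \sum_{w=w_r\cdots w_1}F(w_r)\cdots F(w_1),$$
and let $\wh F$ send the empty word at $\eps$ to the empty word at $F(\eps)$. Then $F$ is an \textit{$\A_\infty$-functor} if $\mu\wh F=F\wh\mu$. In that case
\begin{equation}\label{eq:functor}
\wh\mu\,\wh F=\wh F\,\wh\mu .
\end{equation}
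Indeed both sides have the form $\sum(-1)^{\gr(w_0)}\wh F(w_2)X(w_1)\wh F(w_0)$, with $X=\mu\wh F$ on the left and $X=F\wh\mu$ on the right.

The composite $G\circ F$ is given on words by $G\wh F$, so that $\wh{G\circ F}=\wh G\wh F$ and $(G\circ F)^1=G^1F^1$. The functor $\Id$ is the one for which $\wh{\Id}$ is the identity map. A functor $F$ is \textit{cohomologically full and faithful} if the chain map $F^1$ is a quasi-isomorphism for every pair of objects.

\subsection{The augmentation category}

\paragraph{Semi-free DGAs.}
A \textit{semi-free} DGA $\A$ is the unital tensor algebra of a graded vector space $V$ with a finite homogeneous basis of \textit{generators}, together with a differential $\partial$ of degree $-1$ such that $\partial(uv)=(\partial u)v+(-1)^{\gr(u)}u\,\partial v$. DGA maps are unital and preserve the degree. An \textit{augmentation} is a DGA map $\A\to(\K,0)$.

The objects of $\Aug(\A)$ are the augmentations. Every $C_{\eps_1,\eps_0}$ is a copy of $V^*$, graded by $\gr(a^*)=\gr(a)$ for each generator $a$.

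\paragraph{Evaluation of words.}
A word $w=x_d\cdots x_1$ with objects $\eps_0,\ldots,\eps_d$ defines a linear form on $\A$. Its value on a monomial $u$ is
$$\ev{w}{u}=\sum_{u=u_0a_1u_1\cdots a_du_d}\eps_0(u_0)\,x_1(a_1)\,\eps_1(u_1)\cdots x_d(a_d)\,\eps_d(u_d),$$
where the $a_j$ are generators and the $u_j$ are monomials, possibly equal to $1$. This pairing is a compact form of the $n$-copy algebra of \cite[Section 2.1]{BC}. The following properties are immediate.
\begin{itemize}
\item[(a)] The empty word at $\eps$ gives the form $\eps$. A non-empty word vanishes on $1$.
\item[(b)] On $V$, a word with one letter $x$ gives the form $x$, and a longer word vanishes.
\item[(c)] $\ev{w}{u}=0$ unless $\gr(w)=\gr(u)$.
\item[(d)] $\ev{w}{uv}=\sum_{w=w_1w_0}\ev{w_0}{u}\ev{w_1}{v}$.
\end{itemize}

\paragraph{Operations and functors.}
Let $f:\A\to\B$ be a map of semi-free DGAs. For an augmentation $\eta$ of $\B$ put $f^*(\eta)=\eta\circ f$. For $a\in V$, and for a non-empty word $w$ of $\Aug(\A)$ or of $\Aug(\B)$ respectively, put
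\begin{equation}\label{eq:def}
\mu(w)(a)=\ev{w}{\partial a},\qquad f^*(w)(a)=\ev{w}{f(a)} .
\end{equation}

\begin{Prop}\label{prop:construction}
These formulas define an $\A_\infty$-category $\Aug(\A)$ and an $\A_\infty$-functor $f^*:\Aug(\B)\to\Aug(\A)$. Moreover $(f\circ g)^*=g^*\circ f^*$ and $\mathrm{id}^*=\Id$.
\end{Prop}

\begin{proof}
Write $F=f^*$. We claim that for all words $w$ and all $u\in\A$,
$$\ev{\wh\mu w}{u}=\ev{w}{\partial u},\qquad \ev{\wh Fw}{u}=\ev{w}{f(u)}.$$
If $w$ is empty or $u=1$, this follows from (a). If $w$ is non-empty and $u$ is a generator, it is \eqref{eq:def}, by (b). If it holds for monomials $u$ and $v$ and for all words, then (c) and (d) give
\begin{align*}
\ev{\wh\mu w}{uv}&=\sum_{w=w_1w_0}\Big(\ev{\wh\mu w_0}{u}\ev{w_1}{v}+(-1)^{\gr(w_0)}\ev{w_0}{u}\ev{\wh\mu w_1}{v}\Big)=\ev{w}{\partial(uv)},\\
\ev{\wh Fw}{uv}&=\sum_{w=w_1w_0}\ev{\wh Fw_0}{u}\ev{\wh Fw_1}{v}=\ev{w}{f(uv)}.
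\end{align*}
The claim follows by induction on the length of monomials. For non-empty $w$ and a generator $a$ we now get
\begin{align*}
(\mu\wh\mu w)(a)&=\ev{w}{\partial\partial a}=0,\\
(\mu\wh Fw)(a)&=\ev{w}{f(\partial a)}=\ev{w}{\partial f(a)}=(F\wh\mu w)(a),\\
(g^*\wh Fw)(a)&=\ev{w}{f(g(a))}=\big((f\circ g)^*w\big)(a).
\end{align*}
Finally $\mathrm{id}^*=\Id$ by (b).
\end{proof}

\begin{Rem}
The map $\mu^d$ is the transpose of the map $\partial_d^{\eps_0,\ldots,\eps_d}$ of \cite[Section 2.2]{BC}. In particular $(C_{\eps_1,\eps_0},\mu^1)$ is dual to the bilinearised complex $(V,d^{\eps_0,\eps_1})$. One may also read monomials from right to left, and both orders occur in \cite{BC}. With the Koszul signs, this amounts to replacing $\A$ by its opposite DGA. Passing to opposites preserves isomorphisms and stabilisations, so our results hold for either order.
\end{Rem}

\subsection{Retractions of non-unital $\A_\infty$-categories}

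\paragraph{Yoneda modules.}
The right Yoneda module $\Y^\eps$ of an object $\eps$ consists of the spaces $C_{\eps,\eps_0}$, for all $\eps_0$, together with the restriction of $\mu$ to words ending at $\eps$. A \textit{morphism} $T:\Y^\eps\to\Y^{\eps'}$ sends words from $\eps_0$ to $\eps$ into $C_{\eps',\eps_0}$, preserves $\gr$, and satisfies
$$\mu\wt T=T\wh\mu,\qquad\text{where}\quad\wt T(w)=\sum_{w=w_1w_0}T(w_1)\,w_0 .$$
(In \cite{Se}, which \cite{BC} follows, the same equation is written for the maps $(-1)^{\gr(w)+1}T(w)$.) A morphism satisfies
\begin{equation}\label{eq:module}
\wh\mu\,\wt T=\wt T\,\wh\mu .
\end{equation}
Indeed both sides have the form $\sum\big((-1)^{\gr(w_0)}X(w_1)w_0+T(w_1)\wh\mu(w_0)\big)$, with $X=\mu\wt T$ on the left and $X=T\wh\mu$ on the right. We call $T$ a \textit{quasi-isomorphism} if $T^1:C_{\eps,\eps_0}\to C_{\eps',\eps_0}$ is one for every $\eps_0$.

\begin{defn}[{\cite[Section 2.3]{BC}}]\label{def:pseudo}
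We write $\eps\ps\eps'$, and call $\eps$ pseudo-isomorphic to $\eps'$, when there is a quasi-isomorphism $\Y^\eps\to\Y^{\eps'}$. A pseudo-equivalence is a cohomologically full and faithful functor $F$ such that each object $\eps'$ of its target satisfies $\eps'\ps F(\eps)$ for some $\eps$.
\end{defn}

\paragraph{Transport along a retraction.}
The next proposition is the key step.

\begin{Prop}\label{prop:retract}
Let $S:\mathcal{C}\to\mathcal{D}$ and $R:\mathcal{D}\to\mathcal{C}$ be cohomologically full and faithful $\A_\infty$-functors with $R\circ S=\Id$. If $S(\eps)\ps\eta$, then $\eps\ps R(\eta)$.
\end{Prop}

\begin{proof}
Given a quasi-isomorphism $U:\Y^{S(\eps)}\to\Y^\eta$, put
$$T=R\,\wt U\,\wh S .$$
This map preserves $\gr$ and sends words from $\eps_0$ to $\eps$ into $C_{R(\eta),RS(\eps_0)}=C_{R(\eta),\eps_0}$.

In each term of $\wh R\wt U\wh S(w)$, the leftmost letter is produced from a left piece $w_1$ of $w$. The map $U$ acts within that piece, so the remaining piece $w_0$ meets only $\wh S$ and $\wh R$. Since $\wh R\wh S$ is the identity,
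$$\wh R\wt U\wh S(w)=\sum_{w=w_1w_0}T(w_1)\,\wh R\wh S(w_0)=\wt T(w).$$
The functor equation for $R$, followed by \eqref{eq:module} for $U$ and \eqref{eq:functor} for $S$, gives
$$\mu\wt T=\mu\wh R\,\wt U\wh S=R\,\wh\mu\,\wt U\wh S=R\,\wt U\wh S\,\wh\mu=T\wh\mu .$$
Hence $T$ is a morphism $\Y^\eps\to\Y^{R(\eta)}$, and $T^1=R^1U^1S^1$ is a composite of quasi-isomorphisms.
\end{proof}

\subsection{Invariance}

\paragraph{Stabilisations.}
A \textit{stabilisation} $\B$ of $\A$ is obtained by adding finitely many pairs of generators $b_k,c_k$ with $\partial b_k=c_k$ and $\partial c_k=0$. These generators span an acyclic complex $W$. Let $i:\A\to\B$ be the inclusion, and let $p:\B\to\A$ be the DGA map which fixes $\A$ and kills $W$.

\begin{Prop}\label{prop:stab}
The functors $R=i^*$ and $S=p^*$ are cohomologically full and faithful, and $R\circ S=\Id$. If $R(\eta)=R(\eta')$, then $\Y^\eta=\Y^{\eta'}$; in particular $\eta\ps\eta'$.
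\end{Prop}

\begin{proof}
We have $R\circ S=(p\circ i)^*=\Id$. Write a letter of $\Aug(\B)$ as $x=\bar x+x^W\in V^*\oplus W^*$. For a word $w$, let $\bar w$ be the word of $\Aug(\A)$ obtained by restricting its objects to $\A$ and its letters to $V$. Since $\partial V\subset\A$ and $\partial W\subset W$, formula \eqref{eq:def} and property (b) give
\begin{equation}\label{eq:split}
\mu^1(x)=\mu^1(\bar x)+\delta(x^W),\qquad \mu^d(w)=\mu^d(\bar w)\in V^*\quad(d\geq2),
\end{equation}
where $\delta$ is the transpose of $\partial|_W$. So each morphism complex of $\Aug(\B)$ is the direct sum of the corresponding complex of $\Aug(\A)$ and the acyclic complex $W^*$. By \eqref{eq:def}, $R^1$ is the projection onto the first summand and $S^1$ is its inclusion. Both are quasi-isomorphisms.

The right-hand sides of \eqref{eq:split} involve the objects of $w$ only through their restrictions to $\A$. If $\eta$ and $\eta'$ have the same restriction, then $\Y^\eta$ and $\Y^{\eta'}$ therefore have the same spaces and the same operations. The maps $U^1=\mathrm{id}$ and $U^d=0$ for $d\geq2$ form a quasi-isomorphism between them.
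\end{proof}

\paragraph{Stable isomorphisms.}
Two semi-free DGAs are \textit{stable isomorphic} if some stabilisation of the first is isomorphic, as a DGA, to some stabilisation of the second.

\begin{Thm}\label{thm:algebraic}
If $\A$ and $\A'$ are stable isomorphic, there are cohomologically full and faithful functors $F:\Aug(\A)\to\Aug(\A')$ and $G:\Aug(\A')\to\Aug(\A)$ such that $\eps\ps GF(\eps)$ and $\eps'\ps FG(\eps')$ for all objects $\eps$ and $\eps'$. In particular $F$ and $G$ are pseudo-equivalences.
\end{Thm}

\begin{proof}
Let $(\B,i,p)$ and $(\B',i',p')$ be stabilisations of $\A$ and $\A'$, and let $\phi:\B'\to\B$ be an isomorphism. Put
$$R=i^*,\qquad S=p^*,\qquad R'=(i')^*\circ\phi^*,\qquad S'=(\phi^{-1})^*\circ(p')^* .$$
The functors $\phi^*$ and $(\phi^{-1})^*$ are mutually inverse by Proposition \ref{prop:construction}. By Proposition \ref{prop:stab}, the four functors above are thus cohomologically full and faithful, and $R\circ S=\Id$, $R'\circ S'=\Id$. Set $F=R'\circ S$ and $G=R\circ S'$.

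Let $\eps'$ be an augmentation of $\A'$. The functor $R$ sends both $S'(\eps')$ and $SG(\eps')$ to $G(\eps')$, so $S'(\eps')\ps SG(\eps')$ by Proposition \ref{prop:stab}. Proposition \ref{prop:retract}, applied to $R'$ and $S'$, gives
$$\eps'\ps R'SG(\eps')=FG(\eps').$$
Exchanging $\A$ with $\A'$ and $\phi$ with $\phi^{-1}$ exchanges $F$ with $G$, and gives $\eps\ps GF(\eps)$.
\end{proof}

\begin{Rem}
Nothing so far uses that $\K$ is a field. Theorem \ref{thm:algebraic} holds, with the same proof, over any commutative ring.
\end{Rem}

\paragraph{Equivalence of augmentations.}
The rest of this section is needed only for Theorems \ref{thm:classes} and \ref{thm:criterion}. A cohomological adjunction in \cite{BC} encodes a family of quasi-isomorphisms of Yoneda modules, one for each object. In these terms \cite[Definition 2.12]{BC} reads as follows.

\begin{defn}\label{def:equiv}
We write $\eps\sim\eps'$ if there is a cohomologically full and faithful endofunctor $E$ of $\Aug(\A)$ such that $E(\eps)=\eps'$ and $\zeta\ps E(\zeta)$ for every object $\zeta$. Equivalence of augmentations is the equivalence relation generated by $\sim$.
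\end{defn}

One can also compare augmentations through their Yoneda modules alone, as in \cite[Section 5.3.1]{NRSSZ}. We treat both notions.

\begin{Thm}\label{thm:algclasses}
The functors $F$ and $G$ constructed above induce mutually inverse bijections on equivalence classes of augmentations. The same holds for the equivalence relation generated by $\ps$.
\end{Thm}

\begin{proof}
We first show that, for augmentations $\eta$ and $\eta'$ of $\B$,
\begin{equation}\label{eq:iff1}
\eta\ps\eta'\iff R(\eta)\ps R(\eta').
\end{equation}
If $\eta\ps\eta'$, then $SR(\eta)\ps\eta'$ because $\Y^{SR(\eta)}=\Y^\eta$, and Proposition \ref{prop:retract} applies. Conversely, let $T:\Y^{R(\eta)}\to\Y^{R(\eta')}$ be a quasi-isomorphism. Put $U^1(x)=T^1(\bar x)+x^W$ and $U^d(w)=T^d(\bar w)$ for $d\geq2$. By \eqref{eq:split}, the $V^*$-component of the equation $\mu\wt U=U\wh\mu$ is the equation for $T$. The $W^*$-component of either side is $\delta(x^W)$ on a letter $x$ and zero on longer words. So $U$ is a quasi-isomorphism $\Y^\eta\to\Y^{\eta'}$.

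Next we show that
\begin{equation}\label{eq:iff2}
\eta\sim\eta'\iff R(\eta)\sim R(\eta').
\end{equation}
Let $S_\eta$ be given by the same formulas as $S$, except that it sends the object $R(\eta)$ to $\eta$. By \eqref{eq:split} it is again a cohomologically full and faithful functor, and $R\circ S_\eta=\Id$. If $E$ realises $\eta\sim\eta'$, then $R\circ E\circ S_\eta$ realises $R(\eta)\sim R(\eta')$. If $E$ realises $R(\eta)\sim R(\eta')$, then $S_{\eta'}\circ E\circ R$ realises $\eta\sim\eta'$. In both cases the condition on Yoneda modules follows from \eqref{eq:iff1}.

Since $R$ is surjective on objects, \eqref{eq:iff1} and \eqref{eq:iff2} show that it induces a bijection on classes for either relation, with inverse induced by $S$. The same applies to $(i')^*$ and $(p')^*$. Finally, the mutually inverse functors $\phi^*$ and $(\phi^{-1})^*$ preserve $\ps$ by Proposition \ref{prop:retract}, and hence preserve $\sim$ by conjugation of $E$. The theorem follows by composition.
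\end{proof}

\section{Geometric application}\label{sec:geometry}

\subsection{The Chekanov algebra}

Let $\Lambda$ be a compact Legendrian submanifold of $\mathcal{J}^1(M)=T^*M\times\mathbb{R}$. We assume that it is \textit{chord generic}: the self-intersections of its projection to $T^*M$ are transverse double points. These correspond to its finitely many Reeb chords. The algebra $\A(\Lambda)$ is the tensor algebra on the chords, graded by means of the Conley--Zehnder index, and $\partial$ counts rigid holomorphic disks with one positive puncture.

One can always take $\K=\mathbb{Z}_2$. Other fields are allowed when the moduli spaces are oriented as in \cite{EES2} and \cite{EES3}. The choices that fix gradings and signs are understood to be carried along Legendrian isotopies. As in \cite{BC}, geometry enters the invariance proof only through the following result.

\begin{Thm}[\cite{Ch}, \cite{EES1}, \cite{EES2}, \cite{EES3}]\label{thm:input}
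For generic auxiliary data, $(\A(\Lambda),\partial)$ is a semi-free DGA. If $\Lambda$ and $\Lambda'$ are compact, chord generic and Legendrian isotopic, then $\A(\Lambda)$ and $\A(\Lambda')$ are stable isomorphic.
\end{Thm}

The isomorphism can even be chosen tame, but we do not need this.

\subsection{The augmentation category of a Legendrian submanifold}

By definition $\Aug(\Lambda)=\Aug(\A(\Lambda))$ and $LCH_{\eps_1,\eps_0}(\Lambda)=H(C_{\eps_1,\eps_0})$. The complexes are finite dimensional, so $LCH^{\eps_0,\eps_1}(\Lambda)$ is the graded dual of this space. It is therefore enough to argue in cohomology.

\begin{proof}[Proof of Theorems \ref{thm:homology}, \ref{thm:main} and \ref{thm:classes}]
By Theorem \ref{thm:input}, Theorems \ref{thm:main} and \ref{thm:classes} are special cases of Theorems \ref{thm:algebraic} and \ref{thm:algclasses}. The map $F^1$ gives $LCH_{\eps_1,\eps_0}(\Lambda)\simeq LCH_{F(\eps_1),F(\eps_0)}(\Lambda')$, so every bilinearised cohomology of $\Lambda$ occurs for $\Lambda'$. The map $G^1$ gives the converse, and Theorem \ref{thm:homology} follows.
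\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $E$ realise $\eps\sim\eps'$ and let $\zeta$ be any augmentation. From $\eps\ps\eps'$ we get $H(C_{\eps,\zeta})\simeq H(C_{\eps',\zeta})$. For the other variable, $E^1$ and $\zeta\ps E(\zeta)$ give
$$H(C_{\zeta,\eps})\simeq H(C_{E(\zeta),\eps'})\simeq H(C_{\zeta,\eps'}).\qedhere$$
\end{proof}

\section{Examples}\label{sec:examples}

In both examples the larger DGA has a single generator $b$ of degree $0$. Its augmentations are the maps $\eta_t$, $t\in\K$, with $\eta_t(b)=t$.

\paragraph{A non-trivial pseudo-isomorphism.}
The equality of Yoneda modules in Proposition \ref{prop:stab} need not survive a change of generators, which is why Proposition \ref{prop:retract} is needed. Let $\A$ have one generator $f$ of degree $2$, with $\partial f=0$. Stabilise it by $\partial g=e$ and $\partial b=c$, where $\gr(g)=3$ and $\gr(b)=0$. Let $\A'$ be the resulting DGA with the generator $e$ replaced by $h=e+fb$, so that
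$$\partial g=h-fb,\qquad\partial h=fc,\qquad\partial b=c .$$
The functor $F$ sends the only object of $\Aug(\A)$ to $\eta_0$. In the complex $C_{\eta_t,\eta_s}$ of $\Aug(\A')$ we have
$$\mu^1(f^*)=-t\,g^*,\qquad\mu^1(h^*)=g^*,\qquad\mu^1(c^*)=b^*,$$
so the modules $\Y^{\eta_t}$ are pairwise different. The proof of Theorem \ref{thm:algebraic} produces a quasi-isomorphism $T:\Y^{\eta_t}\to\Y^{\eta_0}$ whose first term sends $f^*$ to $f^*-t\,h^*$ and fixes the other dual generators.

\paragraph{A pseudo-equivalence with no inverse.}
Let $\B$ have generators $a,b,c$ of degrees $2,0,1$, with $\partial a=bc$ and $\partial b=\partial c=0$. On dual generators, all operations of $\Aug(\B)$ vanish except for
$$\mu^1(c^*)=s\,a^*\ \text{ in }C_{\eta_t,\eta_s},\qquad\mu^2(c^*,b^*)=a^* .$$
They do not depend on the object at which a word ends. Hence all the $\eta_t$ have the same right Yoneda module.

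Let $\A$ have the single generator $b$, with $\partial b=0$. Every morphism space of $\Aug(\A)$ is $\K b^*$, and all operations vanish. Define $F:\Aug(\A)\to\Aug(\B)$ by sending every object to $\eta_1$, with $F^1(b^*)=b^*$ and $F^d=0$ for $d\geq2$. This is a functor, and it is cohomologically full and faithful because $H(C_{\eta_1,\eta_1})=\K b^*$. Since $\eta_t\ps\eta_1$ for all $t$, it is a pseudo-equivalence. However $H(C_{\eta_0,\eta_0})$ has dimension $3$, so no functor $\Aug(\B)\to\Aug(\A)$ is cohomologically full and faithful.

With the one-sided Definition \ref{def:pseudo}, pseudo-equivalence is therefore not symmetric, and \cite[Proposition 2.7]{BC} does not hold in the generality stated in the arXiv version. The invariance theorems are not affected, since Theorem \ref{thm:algebraic} constructs the functors in both directions.

\end{document}
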